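\documentclass[10pt,notitlepage]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand\ov{\overline}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\A{\mathbb A}
\newcommand\Sp{\mathbb S}
\newcommand\CP{\mathbb{CP}}
\newcommand\Wh{\overline{Wh}}
\DeclareMathOperator{\fib}{hofibre}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{On the integral homotopy type of $A(Y)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the reduced Waldhausen $K$-theory of every simply connected space, integrally, in terms of its free loop space. The known $p$-adic models are glued along the Euler factors $1-p^{i-1}$. For spaces of finite type these factors can be removed at any finite set of primes, but in general not at all primes at once. We also extend the splitting of $A(\Sigma X)$ to disconnected $X$, and to the spaces $Z\vee\Sigma X$ and $\Omega^{n-1}\Sigma^nX$.
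\end{abstract}

\tableofcontents

\section{Introduction/Statement of results}

In \cite{Og}, Ogle proves the following theorem, which had been announced by him and by Carlsson, Cohen, Goodwillie and Hsiang \cite{CCGH}. Here $A(Y)$ is the Waldhausen $K$-theory spectrum of a pointed space $Y$, $\ov A(Y)=\fib(A(Y)\to A(*))$, and $C_q$ is the cyclic group of order $q$.

\begin{thm}[Carlsson, Cohen, Goodwillie, Hsiang; Ogle]
For connected pointed $X$ there is a natural equivalence
\[
\ov A(\Sigma X)\simeq\bigvee_{q\ge1}\Sigma\,(\Sigma^\infty X^{\wedge q})_{hC_q}.
\]
\end{thm}

The right side can be put in a form which makes sense for other spaces. Let $\T$ be the circle group and $LY$ the free loop space, based at the constant loop. Set $B(Y)=\Sigma(\Sigma^\infty LY)_{h\T}$. The circle transfer followed by evaluation at $1\in\T$ is a map
\[
\tau:B(Y)\to\Sigma^\infty LY\to\Sigma^\infty Y,
\]
and we put
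\[
W(Y)=\fib(\tau),\qquad U(Y)=\Sigma^\infty Y\vee W(Y).
\]
For $Y=\Sigma X$ the spectrum $B(Y)$ is the wedge in the theorem. Moreover $\tau$ then has a section, because its restriction to $\Sigma\Sigma^\infty\Omega Y$ is the evaluation map up to sign. So for these $Y$ the theorem gives
\begin{equation}\label{eq:naive}
\ov A(Y)\simeq U(Y).
\end{equation}
For an arbitrary simply connected $Y$ of finite type, (\ref{eq:naive}) is known rationally \cite{G2}, and after completion at any prime by the work of B\"okstedt, Carlsson, Cohen, Goodwillie, Hsiang and Madsen \cite{BC}. What distinguishes the theorem for suspensions is that it is integral. The obvious common generalization would be that (\ref{eq:naive}) holds integrally for all simply connected $Y$. We show that this is false, and we find the correct statement.

The power maps of $LY$ split $\pi_*B(Y)\otimes\Q$ into pieces of \emph{weight} $i\ge1$ (section 2.3). Let $\hat\Sp=\prod_p\Sp_p$ be the product of the $p$-complete spheres, and let $\A=\hat\Z\otimes\Q$ be the ring of finite ad\`eles. We identify a $\Q$-algebra with its Eilenberg--Mac\,Lane spectrum, so that $\A$ is the rationalization of $\hat\Sp$. Waldhausen's trace gives a splitting $\ov A(Y)\simeq\Sigma^\infty Y\vee\Wh(Y)$, where $\Wh(Y)$ is the reduced smooth Whitehead spectrum \cite{WJR}. Our main result identifies the second summand.

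\begin{thmA}
Let $Y$ be any pointed simply connected space. Then $\pi_*W(Y)\otimes\Q$ is the part of $\pi_*B(Y)\otimes\Q$ of weight $\ge2$, and there is a natural homotopy-cartesian square
\[
\begin{CD}
\Wh(Y) @>{\gamma}>> W(Y)\wedge\hat\Sp\\
@V{\alpha}VV @VVV\\
W(Y)\wedge\Q @>{\varepsilon}>> W(Y)\wedge\A .
\end{CD}
\]
The right-hand map is rationalization, and $\varepsilon$ sends a homotopy class $x$ of weight $i$ to $x\otimes\varepsilon_i$, where
\[
\varepsilon_i=(1-p^{i-1})_p\in\prod_p\Z_p^\times\subset\A .
\]
\end{thmA}

A map of rational spectra is determined up to homotopy by its effect on homotopy groups. Theorem A therefore determines the integral homotopy type of $\ov A(Y)$. With $1$ in place of each $\varepsilon_i$ the square would be the arithmetic square of $W(Y)$. The next result shows how far this replacement is possible.

\begin{thmB}
\begin{enumerate}
\item For every prime $p$ and every simply connected $Y$ there is a natural equivalence of $p$-localizations $\ov A(Y)_{(p)}\simeq U(Y)_{(p)}$. If $Y$ has finite type, then $\ov A(Y)$ and $U(Y)$ are equivalent after localization at any finite set of primes.
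\item For $Y=K(\Z,3)$ and every integer $N\ge1$, the spectra $\ov A(Y)[1/N]$ and $U(Y)[1/N]$ are not equivalent. For each $N$ the same is true of some simply connected closed manifold $Y$.
\end{enumerate}
\end{thmB}

Part 2 excludes all equivalences of spectra, natural or not.

The factor $1-p^{i-1}$ is the eigenvalue of an operator $1-\Psi_p$. To remove it at all primes one would like to form the Euler product $\prod_p(1-\Psi_p)^{-1}=\sum_n\Psi_n$. For a suspension one can choose the operators $\Psi_n$ differently, so that the sum converges. This explains why the theorem for suspensions is integral, and it proves more.

\begin{thmC}
\begin{enumerate}
\item For connected pointed $X$ and $n\ge1$ there is a natural equivalence
\[
\ov A(\Omega^{n-1}\Sigma^nX)\simeq\bigvee_{q\ge1}\Sigma\,\big(\Sigma^\infty\Conf_q(\T\times\mathbb R^{n-1})_+\wedge X^{\wedge q}\big)_{h(\T\times\Sigma_q)},
\]
where $\Conf_q$ denotes the ordered configuration space.
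\item For connected pointed $Z$ and $X$ there is a natural equivalence
\[
A(Z\vee\Sigma X)\simeq A(Z)\vee\bigvee_{q\ge1}\Sigma\,\big(\Sigma^\infty(X\wedge(\Omega Z)_+)^{\wedge q}\big)_{hC_q}.
\]
\item Let $X$ be any pointed CW complex, $X'$ a wedge of its path components, and $G$ the free group $\pi_1\Sigma X$. Then
\[
A(\Sigma X)\simeq A(BG)\vee\bigvee_{q\ge1}\Sigma\,\big(\Sigma^\infty(X'\wedge G_+)^{\wedge q}\big)_{hC_q}.
\]
\end{enumerate}
\end{thmC}

Each part contains the theorem of \cite{Og}: take $n=1$, or $Z=*$, or $X$ connected. In parts 1 and 2 the $q$th summand is homogeneous of degree $q$ in $X$, so these functors split into their Goodwillie layers. The original formula does have to be changed for disconnected $X$. For $X=S^0$ one has $\pi_1\ov A(S^1)=\Z$, whereas each of its infinitely many summands would contribute a copy of $\Z$.

The proofs start from the integral comparison of $K$-theory with topological cyclic homology \cite{BHM,DGM}, in the form given by Nikolaus and Scholze \cite{NS}. That comparison expresses $\ov A(Y)$ through homotopy fixed points and Tate spectra, and leaves open whether (\ref{eq:naive}) holds. After $p$-completion Theorem A reduces to the result of \cite{BC}. The operator $1-\Psi_p$ is a topological form of the operator in the integral logarithm of Oliver and Taylor \cite{Ol}. The same Euler factors occur in Rezk's logarithm for topological $K$-theory \cite{R}, and the idea of testing them against Kummer congruences comes from \cite{AHR}. The use of a grading to invert $1-\Psi_p$ at one prime is familiar from \cite{HM}. The work of Lindenstrauss and McCarthy on tensor algebras \cite{LM1,LM2} offers another route to splittings like that of Theorem C.2.

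We do not characterize the spaces for which (\ref{eq:naive}) holds integrally. Nor do we compute the summand $A(BG)$ in Theorem C.3. It depends only on $\pi_0X$, and the Farrell--Jones isomorphism \cite{ELPUW} reduces its study to that of $A(S^1)$.

Section 2 collects what we need about the cyclotomic trace and the power maps. Theorems A and B.1 are proved in sections 3.1 and 3.2, Theorem B.2 in section 3.3, and Theorem C in section 3.4.

\section{Background}

We work in the $\infty$-categories of spaces and spectra. Limits and colimits are homotopy limits and colimits, and a natural map is a morphism in a functor $\infty$-category. A $\T$-spectrum is a spectrum with $\T$-action in the Borel sense. We write $E_{\le n}$ for a Postnikov section of $E$.

\subsection{Waldhausen $K$-theory and the cyclotomic trace}

A $\T$-spectrum $M$ has a norm fibre sequence
\[
\Sigma M_{h\T}\overset{\Nm}{\longrightarrow}M^{h\T}\overset{c}{\longrightarrow}M^{t\T},
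\]
and the circle transfer is $\Nm$ followed by $M^{h\T}\to M$. Let $c_p:M^{h\T}\to(M^{t\T})^\wedge_p$ be $c$ followed by $p$-completion. Let $[n]^*M$ be the restriction of $M$ along the homomorphism $[n]:\T\to\T$, $z\mapsto z^n$.

\begin{definition}
\emph{Frobenius lifts} on $M$ are $\T$-maps $\psi_n:[n]^*M\to M$ for $n\ge1$, with $\psi_1\simeq1$ and $\psi_{mn}\simeq\psi_m\circ[m]^*\psi_n$. They determine operators
\[
\Psi_n:M^{h\T}\overset{\res}{\longrightarrow}([n]^*M)^{h\T}\overset{\psi_n}{\longrightarrow}M^{h\T}
\]
with $\Psi_m\Psi_n\simeq\Psi_{mn}$. For $M$ bounded below we set
\begin{equation}\label{eq:TC}
TC(M)=\fib\Big(\big(c_p\circ(1-\Psi_p)\big)_p:M^{h\T}\to\prod_p(M^{t\T})^\wedge_p\Big).
\end{equation}
\end{definition}

By \cite[Cor.~1.5, Lemma II.4.2]{NS}, this is the integral topological cyclic homology of the cyclotomic spectrum whose Frobenius maps are $M\to M^{hC_p}\to M^{tC_p}$, the first arrow being adjoint to $\psi_p$. We need two examples.

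The first is $M=\Sigma^\infty LY$, with $(\psi_n\omega)(z)=\omega(z^n)$. For connected $Y$ this is the reduced part of the cyclotomic spectrum $THH(\Sigma^\infty_+\Omega Y)$; see \cite{BHM} and \cite[\S IV.3]{NS}.

For the second, call a graded monoid $\Pi=\bigvee_{q\ge0}\Pi_q$ in pointed simplicial sets under smash product \emph{admissible} if $\Pi_q$ is $(q-1)$-connected for all $q\ge1$. Graded $E_1$-monoids in pointed spaces will be replaced by strict models without comment. The pointed cyclic bar construction splits by total degree as $\bigvee_qN^{cy}_q(\Pi)$, and $M_q=\Sigma^\infty N_q^{cy}(\Pi)$ is $(q-1)$-connected. The diagonal maps into the edgewise subdivisions give Frobenius lifts $\psi_n:[n]^*M_q\to M_{nq}$. With these, $\bigvee_{q\ge0}M_q$ is the cyclotomic spectrum $THH(\Sigma^\infty\Pi)$; see \cite[Theorem 7.1]{HM} and \cite[\S2]{M}.

The theorem of Dundas, Goodwillie and McCarthy \cite[Theorem 7.0.0.2]{DGM} applies to a map of connective ring spectra which is surjective on $\pi_0$ with nilpotent kernel. It says that the cyclotomic trace is an equivalence from relative $K$-theory to relative integral $TC$ (see \cite[\S II.6]{NS} for the comparison of the definitions of $TC$). In our examples it gives the following.

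\begin{theorem}[\cite{BHM,DGM,NS}]\label{thm:DGM}
For simply connected $Y$ and admissible $\Pi$ there are natural equivalences
\[
\ov A(Y)\simeq TC(\Sigma^\infty LY),\qquad
K(\Sigma^\infty\Pi)\simeq K(\Sigma^\infty\Pi_0)\vee TC\Big(\bigvee_{q\ge1}M_q\Big).
\]
\end{theorem}

\subsection{Restriction and the norm}

Let $\pi_n:([n]^*M)_{h\T}\to M_{h\T}$ be the map induced by $B[n]:B\T\to B\T$. It is an equivalence for rational $M$, since the fibre of $B[n]$ is $BC_n$.

\begin{lemma}\label{lem:norm}
\begin{enumerate}
\item If $p\nmid n$, there is a natural map $\ov\res:(M^{t\T})^\wedge_p\to(([n]^*M)^{t\T})^\wedge_p$ with $\ov\res\circ c_p\simeq c_p\circ\res$.
\item For rational $M$, the norm of $[n]^*M$ is naturally homotopic to $n\cdot\res\circ\Nm\circ\pi_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A colimit-preserving functor on $\T$-spectra is left Kan extended from the thick subcategory generated by $\Sigma^\infty_+\T$. Natural maps from it to an exact functor are therefore the same as $\T$-maps between the values on $\Sigma^\infty_+\T$. The same holds rationally.

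For 1, the Tate spectrum of $[n]^*\Sigma^\infty_+\T=\Sigma^\infty_+\T/C_n$ is $\Sigma\Sp^{tC_n}$, which vanishes mod $p$. Hence $c_p\circ\res\circ\Nm$ is naturally null. So $c_p\circ\res$ factors through $M^{t\T}$, and then through its $p$-completion.

For 2, we compare two natural maps $\Sigma([n]^*M)_{h\T}\to([n]^*M)^{h\T}$. On the generator $\Q\wedge\T_+$ both functors take the value $\Sigma\Q$, so the natural maps form a one-dimensional vector space. Precompose with $\Sigma M\to\Sigma([n]^*M)_{h\T}$ and postcompose with $([n]^*M)^{h\T}\to M$. Then $\res\circ\Nm\circ\pi_n$ becomes the action of the fundamental class of $\T$ on $M$, which is nonzero on the generator. The norm of $[n]^*M$ becomes the action of that class on $[n]^*M$, which is $n$ times as large.
\end{proof}

\subsection{The Hodge decomposition}

Let $Y$ be simply connected of finite type and $M=\Sigma^\infty LY$. On $\pi_*B(Y)\otimes\Q$, which is the reduced equivariant homology of $LY$ shifted by one, define $\psi^n=(\psi_n)_{h\T}\circ\pi_n^{-1}$. The map $\Sigma M\to B(Y)$ intertwines $\psi_n$ with $\psi^n$.

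\begin{theorem}[Burghelea, Fiedorowicz, Gajda \cite{BFG}; see also \cite{BRZ}]\label{thm:hodge}
The vector space $\pi_*B(Y)\otimes\Q$ is the direct sum, over $i\ge1$, of the subspaces on which $\psi^n=n^i$ for all $n$.
\end{theorem}

We call $i$ the \emph{weight}. Some authors shift it by one, so we spell out the convention. The Borel construction of $LY$ has a Sullivan model $(\Lambda(V\oplus sV)[u],d+us)$, where $\Lambda V$ models $Y$ and $u$ generates $H^2(B\T)$. The dual of $\psi^n$ fixes $V$, multiplies $sV$ by $n$, and divides $u$ by $n$. The reduced cohomology is that of the subcomplex $\operatorname{im}(s)$, on which weight is word length in $sV$. The decomposition is natural, and extends to all simply connected $Y$ by filtered colimits.

\begin{lemma}\label{lem:rational}
Let $Y$ be simply connected of finite type and $R$ a $\Q$-algebra. Then $\Nm:B(Y)\wedge R\to(M\wedge R)^{h\T}$ is an equivalence. Under it, $\Psi_n$ acts on classes of weight $i$ as multiplication by $n^{i-1}$.
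\end{lemma}

\begin{proof}
The first assertion is a form of Goodwillie's theorem \cite{G1}. Up to a shift, $(M\wedge R)^{t\T}$ is the inverse limit of the spectra $\Sigma^{-2k}M_{h\T}\wedge R$ under cap product with $u$. In reduced cohomology, multiplication by $u$ lowers weight by one. Since each rational cohomology group is finite dimensional, it is annihilated by a power of $u$. The towers of homotopy groups are thus pro-zero, and the limit vanishes. For the second assertion, Lemma \ref{lem:norm}.2 and naturality of the norm give $\Psi_n\circ\Nm=\frac1n\Nm\circ\psi^n$.
\end{proof}

\section{The trace}

\subsection{Manipulation at one prime}

Let $Y$ be simply connected of finite type, and write $M=\Sigma^\infty LY$, $B=B(Y)$, $W=W(Y)$. These spectra are bounded below and have finitely generated homotopy groups. For a spectrum $E$, let
\[
e:(M\wedge E)^{h\T}\to M\wedge E\to\Sigma^\infty Y\wedge E
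\]
be induced by evaluation at $1$. Put $F(E)=\fib(e)$ and $T(E)=(M\wedge E)^{t\T}$. As $\tau=e\circ\Nm$, there is a fibre sequence of exact functors of $E$,
\begin{equation}\label{eq:WFT}
W\wedge E\overset{\nu}{\longrightarrow}F(E)\overset{c}{\longrightarrow}T(E).
\end{equation}
The power maps do not move the initial point of a loop. Hence $e\Psi_n\simeq e$, and $\Psi_n$ acts naturally on $F(E)$.

The constant loops give a section $s$ of $e$ with $\Psi_ns\simeq s$. By (\ref{eq:TC}), $s$ lifts to a section of the trace $\ov A(Y)\simeq TC(M)\to M^{h\T}\to\Sigma^\infty Y$. The fibre of this trace is $\Wh(Y)$. We recover the splitting $\ov A(Y)\simeq\Sigma^\infty Y\vee\Wh(Y)$, together with the formula
\begin{equation}\label{eq:Wh}
\Wh(Y)\simeq\fib\Big(\big(c_p\circ(1-\Psi_p)\big)_p:F(\Sp)\to\prod_pT(\Sp)^\wedge_p\Big).
\end{equation}

\begin{proposition}\label{prop:invert}
The operator $1-\Psi_p$ is an equivalence on $F(\Sp)^\wedge_p$.
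\end{proposition}

\begin{proof}
Let $F'=\fib(M^{h\T}\to M)$ and $M'=\fib(M\to\Sigma^\infty Y)$. The operator $\Psi_p$ acts on the fibre sequence $F'\to F(\Sp)\to M'$. It suffices to show that $1-\Psi_p$ is a mod $p$ equivalence on each end.

Represent $B[p]$ by the self-map of $\CP^\infty$ which raises homogeneous coordinates to the $p$th power. It preserves the skeleta and has degree $p^k$ on the $2k$-cell. The skeleta present $F'$ as the limit of a tower with layers $\Sigma^{-2k}M$, $k\ge1$, and $\Psi_p$ acts on the $k$th layer as $p^k\psi_p$. So $1-\Psi_p$ is the identity on the mod $p$ homology of each layer. The layers are bounded below, so it is a mod $p$ equivalence on each of them, and hence on the limit $F'$.

On $M'$ the operator is $\psi_p$. The map $\psi_p:LY\to LY$ lies over $Y$ and is the $p$th power map on the fibre $\Omega Y$. Its telescope therefore fibres over $Y$. The fibre is a connected simple space with homotopy groups $\pi_*(\Omega Y)[1/p]$, and so is mod $p$ acyclic. It follows that $\psi_p$ is locally nilpotent on $H_*(M';\mathbb F_p)$. Thus $1-\psi_p$ is an isomorphism on this homology, and a mod $p$ equivalence since $M'$ is bounded below.
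\end{proof}

\subsection{The integral square}

\begin{proof}[Proof of Theorem A]
Assume first that $Y$ has finite type. For a bounded below spectrum of finite type, smashing with $\Sp_p$ is $p$-completion, and smashing with $\hat\Sp$ gives the product of the completions. Homotopy fixed points commute with completions and products. So $F(\Sp_p)=F(\Sp)^\wedge_p$ and $F(\hat\Sp)=\prod_pF(\Sp_p)$, and by (\ref{eq:WFT}) the same holds for $T$. By Proposition \ref{prop:invert},
\[
\theta=\prod_p(1-\Psi_p):F(\hat\Sp)\to F(\hat\Sp)
\]
is a natural equivalence. Here the factor indexed by $p$ acts on $F(\Sp_p)$.

By (\ref{eq:Wh}), $\Wh(Y)$ is the fibre of the composite of $F(\Sp)\to F(\hat\Sp)$ with $c\theta$. By (\ref{eq:WFT}), the fibre of $c\theta$ is $W\wedge\hat\Sp$, mapping to $F(\hat\Sp)$ by $\theta^{-1}\nu$. This gives the upper of the two cartesian squares
\[
\begin{CD}
\Wh(Y) @>>> W\wedge\hat\Sp\\
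@VVV @VV{\theta^{-1}\nu}V\\
F(\Sp) @>>> F(\hat\Sp)\\
@VVV @VVV\\
F(\Q) @>>> F(\A).
\end{CD}
\]
The lower one is $F$ applied to the arithmetic square of $\Sp$.

For a $\Q$-algebra $R$ we use $\nu$ to identify $F(R)$ with $W\wedge R$, as Lemma \ref{lem:rational} permits. The bottom row becomes the canonical map $\iota:W\wedge\Q\to W\wedge\A$. The right column has rational target, so it is rationalization followed by a natural self-map $\delta$ of $W\wedge\A$. Let $pr_p:W\wedge\A\to W\wedge\Q_p$ be the projection. The map $F(\Sp_p)\to F(\Q_p)$ commutes with $\Psi_p$, so the definition of $\delta$ gives a natural homotopy
\begin{equation}\label{eq:delta}
(1-\Psi_p)\circ pr_p\circ\delta\simeq pr_p .
\end{equation}

We now look at homotopy groups. The section $s$ and Lemma \ref{lem:rational} show that $\tau$ is rationally surjective. Hence $\pi_kW\otimes\Q$ is a $\Psi_p$-invariant subspace of $\pi_kB\otimes\Q$, and $\Psi_p$ is the identity on the quotient. This subspace therefore contains all classes of weight $\ge2$. By (\ref{eq:delta}), $1-\Psi_p$ is surjective on the finite dimensional space $\pi_kW\otimes\Q_p$. It is then injective, so weight $1$ does not occur there. This proves the first assertion.

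The group $\pi_kW\otimes\A$ embeds in $\prod_p\pi_kW\otimes\Q_p$. So (\ref{eq:delta}) and Lemma \ref{lem:rational} show that $\delta$ acts in weight $i$ as multiplication by $\varepsilon_i^{-1}$. In particular $\delta$ is an equivalence. Applying $\delta^{-1}$ to the lower right corner of the outer rectangle gives the required square, with $\varepsilon=\delta^{-1}\iota$.

Finally, pointed simply connected spaces form the Ind-completion of the finite ones. All four corners of the square, and the weight decomposition, commute with filtered colimits. Left Kan extension from finite complexes thus gives the theorem for every $Y$.
\end{proof}

\begin{proof}[Proof of Theorem B.1]
Let $Y$ have finite type, let $S$ be a nonempty finite set of primes, and localize the square of Theorem A at $S$. The factor $\prod_{p\notin S}\Sp_p$ becomes rational and cancels from the right column. So $\Wh(Y)_{(S)}$ is the pullback of
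\begin{equation}\label{eq:cospan}
W\wedge\Q\overset{\varepsilon}{\longrightarrow}\prod_{p\in S}W\wedge\Q_p\longleftarrow\prod_{p\in S}W^\wedge_p ,
\end{equation}
while $W_{(S)}$ is the pullback with $\iota$ in place of $\varepsilon$.

If $S=\{p\}$, then (\ref{eq:delta}) gives a natural homotopy $\varepsilon\simeq\iota\circ(1-\Psi_p)$, and $1-\Psi_p$ is a natural automorphism of $W\wedge\Q$. The two pullbacks are therefore naturally equivalent. As before, this extends to all simply connected $Y$.

For general $S$, choose an integer $\ell>1$ prime to $S$, and let $p\in S$. By Lemma \ref{lem:norm}.1 and (\ref{eq:WFT}), $\Psi_\ell$ induces a self-map $a$ of $W_p^\wedge$. It acts on weight $i$ as $\ell^{i-1}$. We have
\begin{equation}\label{eq:lim}
[W_p^\wedge,W^\wedge_p]=[W,W_p^\wedge]=\varprojlim_n\,[W,(W^\wedge_p)_{\le n}],
\end{equation}
because the terms of the Milnor sequence are finitely generated $\Z_p$-modules and so $\lim^1$ vanishes. Hence for any $t_{p,k}\in\Z_p$ the series
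\[
g_p=1+\sum_{k\ge2}t_{p,k}\,p^k\prod_{2\le j<k}(a-\ell^{j-1})
\]
converges. It is an equivalence, being the identity modulo $p$ on each homotopy group. On weight $i$ it acts by the unit
\[
\lambda_{p,i}=1+\sum_{2\le k\le i}t_{p,k}\,p^k\prod_{2\le j<k}(\ell^{i-1}-\ell^{j-1}).
\]
The coefficient of $t_{p,i}$ is nonzero. So once the earlier $t_{p,k}$ are fixed, $\lambda_{p,i}$ ranges over a nonempty open subset of $\Z_p$. Since $\Q$ is dense in $\prod_{p\in S}\Q_p$, we can choose the $t_{p,i}$ and numbers $d_i\in\Q^\times$ inductively so that
\[
\lambda_{p,i}=d_i(1-p^{i-1})\qquad\text{for all }p\in S.
\]
Let $d$ be the automorphism of $W\wedge\Q$ which is $d_i$ on weight $i$. Then $\varepsilon\circ d\simeq(\prod_pg_p)\circ\iota$, since these maps of rational spectra agree on homotopy groups. So the two versions of (\ref{eq:cospan}) are equivalent, and so are their pullbacks.
\end{proof}

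\subsection{Computing on $K(\Z,3)$}

In this section $Y=K(\Z,3)$, so that $\Omega Y=\CP^\infty$. Let $j:\Sigma\Sigma^\infty\CP^\infty\to B$ be induced by $\Omega Y\subset LY$. Let $\beta\in\pi_2\Sigma^\infty\CP^\infty$ be the class of $\CP^1$, let $\beta^i$ be its Pontryagin power, and put $b_i=j(\Sigma\beta^i)\in\pi_{2i+1}B$.

\begin{lemma}\label{lem:KZ3}
The map $j$ is a rational equivalence and has a left inverse. The class $b_i$ has weight $i$. Thus the $b_i$ with $i\ge2$ form a basis of $\pi_*W\otimes\Q$.
\end{lemma}

\begin{proof}
The space $LY\simeq K(\Z,2)\times K(\Z,3)$ is simply connected. By the Serre spectral sequence, the generator $x\in H^2(\CP^\infty;\Z)$ extends to $E\T_+\wedge_\T LY$. This gives a retraction of that space onto $\CP^\infty$, and so a left inverse of $j$.

The rational spectral sequence of the Borel construction has $E_2=\Q[u,x]\otimes\Lambda(y)$ with $|y|=3$, and the fibration has a section. If $d_2y$ were zero, the spectral sequence would collapse and the cohomology would be free over $\Q[u]$. But the reduced cohomology is $u$-torsion, as in the proof of Lemma \ref{lem:rational}. So $d_2y$ is a nonzero multiple of $ux$, and the reduced cohomology has basis $x^i$, $i\ge1$. Hence $j$ is a rational equivalence.

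Finally, $\psi_n$ restricts to an $H$-map of $\CP^\infty$ of degree $n$ on $\pi_2$. It multiplies $\beta^i$ by $n^i$ rationally.
\end{proof}

A map $f:W\to W^\wedge_p$ therefore determines numbers $m_i(f)\in\Z_p$, for $i\ge2$, by the equation $f(b_i)=m_i(f)b_i$ in rational homotopy. So does a map $W\to(W^\wedge_p)_{\le n}$, in the range $2i+1\le n$. These numbers satisfy Kummer congruences.

\begin{proposition}\label{prop:kummer}
Let $k\in\{1,2\}$, and let $i\ge2$ satisfy $i\equiv2\bmod(p-1)p^{k-1}$. Then
\[
m_i(f)\equiv m_2(f)\pmod{p^k}
\]
for every $f:W\to W_p^\wedge$. For all sufficiently large $n$, the same holds for every $f:W\to(W^\wedge_p)_{\le n}$.
\end{proposition}

\begin{proof}
Let $\xi$ be the line bundle on $\CP^\infty$ with Chern class $x$. Since $\langle x^i,\beta^i\rangle=i!$, the class $\xi^a-1$ sends $\beta^i$ to $a^i\in\Z=\pi_{2i}KU$. Modulo any given power of $\xi-1$, a class in $\tilde K^0(\CP^\infty;\Z_p)$ is a $\Z_p$-linear combination of the $\xi^a-1$. High powers of $\xi-1$ vanish on $\beta^2$ and $\beta^i$. As $a^i\equiv a^2\bmod p^k$ for all integers $a$, the values of any class on $\beta^2$ and $\beta^i$ are congruent modulo $p^k$.

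Using the left inverse of $j$, form the composite
\[
\kappa:W\to B\to\Sigma\Sigma^\infty\CP^\infty\overset{\xi-1}{\longrightarrow}\Sigma KU .
\]
It sends each $b_h$ to $1$, so $\kappa^\wedge_p\circ f:W\to\Sigma KU_p^\wedge$ sends $b_h$ to $m_h(f)$. The cofibre of $W\to B$ is $\Sigma^\infty K(\Z,3)$. Its mod $p$ $K$-theory vanishes \cite{AH}, and hence so does its $p$-complete $K$-theory. So $\kappa^\wedge_p\circ f$ extends over $B$. Restricting the extension along $j$ gives a class in $\tilde K^0(\CP^\infty;\Z_p)$ with value $m_h(f)$ on $\beta^h$ for all $h\ge2$. This proves the first assertion.

For $n\ge2i+1$, the maps violating the congruence form a closed subset of the compact group $[W,(W^\wedge_p)_{\le n}]$. The inverse limit of these subsets is empty, by (\ref{eq:lim}) and the first assertion. So they are empty for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem B.2]
Let $\Gamma=\Z[1/N]^\times$ and fix an odd prime $p\nmid N$. For each nontrivial class in the finite group $\Gamma/\Gamma^p$ choose a representative $y$. It is not a $p$th power in $\Q$, so $t^p-y$ is irreducible. By Chebotarev's theorem there is a prime $r\nmid pN$ modulo which $y$ is not a $p$th power. Let $\mathcal R$ be the finite set of primes so chosen. By construction,
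\begin{equation}\label{eq:cheb}
z\in\Gamma\ \text{ and }\ z\equiv1\bmod r\ \text{ for all }r\in\mathcal R\quad\Longrightarrow\quad z\in\Gamma^p.
\end{equation}
Choose $i>2$ with $i-2$ divisible by $p(p-1)$ and by $r-1$ for every $r\in\mathcal R$. Then choose $n\ge2i+1$ so large that Proposition \ref{prop:kummer} applies at $p$ with $k=2$, and at each $r\in\mathcal R$ with $k=1$. We claim that
\begin{equation}\label{eq:trunc}
U(Y)[1/N]_{\le n}\not\simeq\ov A(Y)[1/N]_{\le n}.
\end{equation}

Suppose there is an equivalence, and let $g:W[1/N]_{\le n}\to\Wh(Y)[1/N]_{\le n}$ be its component between the second summands. The homotopy groups of both sides are then finitely generated over $\Z[1/N]$. The stable homotopy groups of $Y$ are finite outside degree $3$, so $g$ is an isomorphism modulo torsion in degrees $5$ and $2i+1$. For $h\in\{2,i\}$ define $d_h\in\Q$ by $\alpha g(b_h)=d_hb_h$.

Let $r$ be any prime not dividing $N$. The component $\gamma_r:\Wh(Y)\to W^\wedge_r$ of $\gamma$ is an $r$-completion, because the bottom row in Theorem A is rational. So $\gamma_rg$ gives a map $f_r:W\to(W_r^\wedge)_{\le n}$ for which $m_2(f_r)$ and $m_i(f_r)$ are units. By Theorem A,
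\[
m_h(f_r)=d_h(1-r^{h-1}).
\]
Thus $d_h$ is a unit at every prime not dividing $N$, and $z=d_i/d_2$ lies in $\Gamma$. Proposition \ref{prop:kummer} now gives
\[
z\equiv1\bmod r\quad(r\in\mathcal R),\qquad z\equiv1-p\bmod p^2 .
\]
By (\ref{eq:cheb}), $z=v^p$ with $v\in\Gamma$. Then $v\equiv v^p\equiv1\bmod p$, and so $z\equiv1\bmod p^2$. This contradiction proves (\ref{eq:trunc}), and with it the assertion about $K(\Z,3)$.

A sufficiently connected map $Y'\to K(\Z,3)$ induces an equivalence on both sides of (\ref{eq:trunc}). This is clear for $U$, and follows for $\ov A$ from Theorem A. We may take $Y'$ to be a finite complex. We may then replace it by the boundary of a smooth regular neighbourhood in a Euclidean space of large dimension, which is a simply connected closed manifold.
\end{proof}

\begin{remark}
For $N=1$ and the untruncated spectra, degrees $5$ and $9$ suffice. An equivalence would give $d_2,d_4\in\{\pm1\}$. The congruence modulo $3$ forces $d_4=d_2$. The congruence modulo $4$ reads $-d_2\equiv-7d_4$, and forces $d_4=-d_2$.
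\end{remark}

\subsection{Summing the Euler product}

\begin{theorem}\label{thm:graded}
For an admissible graded monoid $\Pi$ there is a natural equivalence
\[
K(\Sigma^\infty\Pi)\simeq K(\Sigma^\infty\Pi_0)\vee\bigvee_{q\ge1}\Sigma\,\big(\Sigma^\infty N^{cy}_q(\Pi)\big)_{h\T}.
\]
\end{theorem}

\begin{proof}
Put $M=\bigvee_{q\ge1}M_q$. By Theorem \ref{thm:DGM} we must identify $TC(M)$ with $\Sigma M_{h\T}$. The connectivity of $M_q$ tends to infinity. So $M$, $M_{h\T}$, $M^{h\T}$, $M^{t\T}$ and their completions are all products over $q$.

We first show that $M^{t\T}$ is profinitely complete, meaning that $M^{t\T}\to\prod_p(M^{t\T})_p^\wedge$ is an equivalence. Spectra with this property are closed under limits and retracts. The grading is a monoid map $\Pi\to\Pi\wedge\mathbb N_+$ which is a section of the projection. The degree $q$ part of the cyclic bar construction of $\mathbb N$ is $\T/C_q$. Hence $M_q$ is an equivariant retract of $M_q\wedge(\T/C_q)_+$, and $M_q^{t\T}$ is a retract of $\Sigma M_q^{tC_q}$. By \cite[Lemma I.2.6]{NS}, $M_q^{tC_q}$ is the limit of the spectra $((M_q)_{\le k})^{tC_q}$. The homotopy groups of each of these are annihilated by a power of $q$, which proves completeness. Consequently
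\begin{equation}\label{eq:orbits}
\Sigma M_{h\T}\simeq\fib\Big((c_p)_p:M^{h\T}\to\prod_p(M^{t\T})^\wedge_p\Big).
\end{equation}

Since $\Psi_n$ carries degree $q$ to degree $nq$, the sum $\zeta=\sum_{n\ge1}\Psi_n$ defines a natural self-map of $\prod_qM_q^{h\T}$. Its component in degree $q$ is a finite sum over the divisors of $q$. It is triangular with identity diagonal, and so is an equivalence.

For $p\nmid n$, Lemma \ref{lem:norm}.1 gives maps $\ov\Psi_n:(M_q^{t\T})^\wedge_p\to(M_{nq}^{t\T})_p^\wedge$ with $\ov\Psi_nc_p\simeq c_p\Psi_n$, where we take $\ov\Psi_1=1$. Their sum $\zeta_p=\sum_{p\nmid n}\ov\Psi_n$ is a self-equivalence of $(M^{t\T})_p^\wedge$ for the same reason. Comparing components, we get natural homotopies
\[
c_p\circ(1-\Psi_p)\circ\zeta\;\simeq\;c_p\circ\sum_{p\nmid n}\Psi_n\;\simeq\;\zeta_p\circ c_p
\]
for all $p$. So $\zeta$ and $\prod_p\zeta_p$ induce a natural equivalence from the fibre in (\ref{eq:orbits}) to the fibre in (\ref{eq:TC}).
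\end{proof}

It remains to exhibit the rings in Theorem C as suspension spectra of admissible monoids.

\begin{proof}[Proof of Theorem C]
1. For connected $X$, the space $\Omega^n\Sigma^nX$ is the free $E_n$-space on $X$ with the basepoint as unit. The natural splitting $\Sigma^\infty_+X\simeq\Sp\vee\Sigma^\infty X$ therefore identifies $\Sigma^\infty_+\Omega^n\Sigma^nX$ with the free $E_n$-ring on $\Sigma^\infty X$. This is the multiplicative form of the Snaith splitting. The free $E_n$-ring is $\Sigma^\infty\Pi$, where $\Pi$ is the free $E_n$-algebra on $X$ under smash product:
\[
\Pi_q=\Conf_q(\mathbb R^n)_+\wedge_{\Sigma_q}X^{\wedge q}.
\]
This $\Pi$ is admissible, with $\Pi_0=S^0$. Its cyclic bar construction is its factorization homology over $\T\times\mathbb R^{n-1}$. The computation for free algebras \cite[Prop.~5.5]{AF} is natural in the framed manifold, and so gives a $\T$-equivalence
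\[
N_q^{cy}(\Pi)\simeq\Conf_q(\T\times\mathbb R^{n-1})_+\wedge_{\Sigma_q}X^{\wedge q}.
\]
Now apply Theorem \ref{thm:graded}. When $n=1$, the group $\T$ acts freely on $\Conf_q(\T)$ with quotient equivalent to $\Sigma_q/C_q$. The $q$th summand is then $\Sigma(\Sigma^\infty X^{\wedge q})_{hC_q}$.

2. Let $G$ be the Kan loop group of $Z$. The $E_1$-space $\Omega(Z\vee\Sigma X)$ is the coproduct of $G$ and $\Omega\Sigma X$. By the case $n=1$ above, $R=\Sigma^\infty_+\Omega(Z\vee\Sigma X)$ is the coproduct of $R_0=\Sigma^\infty_+G$ with the tensor algebra on $\Sigma^\infty X$. Thus $R\simeq\Sigma^\infty\Pi$ for the admissible monoid with
\[
\Pi_q=G_+\wedge V^{\wedge q},\qquad V=X\wedge G_+ .
\]
Let $\Pi'\subset\Pi$ be the free submonoid $\bigvee_qV^{\wedge q}$. We claim that $N^{cy}_q(\Pi')\to N^{cy}_q(\Pi)$ is a stable equivalence for $q\ge1$.

The ring $R$ is the tensor algebra over $R_0$ of the bimodule $I=\Sigma^\infty\Pi_1$. Any such tensor algebra has a cofibre sequence of bimodules
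\[
R\wedge_{R_0}I\wedge_{R_0}R\to R\wedge_{R_0}R\to R .
\]
This expresses the degree $q$ part of $THH(R)$, naturally in the pair $(R_0,I)$, as the cofibre of a self-map of $THH(R_0;I^{\wedge_{R_0}q})$. In our case $I^{\wedge_{R_0}q}$ is the free bimodule on $V^{\wedge(q-1)}\wedge X$. So the map of pairs $(\Sp,\Sigma^\infty V)\to(R_0,I)$ induces an equivalence
\[
\Sigma^\infty V^{\wedge q}\to THH(R_0;I^{\wedge_{R_0}q}),
\]
and the claim follows. By the computation for $n=1$, applied to $\Pi'$, the $q$th summand of Theorem \ref{thm:graded} is $\Sigma(\Sigma^\infty V^{\wedge q})_{hC_q}$.

3. Let $X_0$ be the basepoint component of $X$ and let $X_s$ be the other components. Then $X=X_0\vee\bigvee_s(X_s)_+$, and a choice of point in $X_s$ gives $\Sigma((X_s)_+)\simeq S^1\vee\Sigma X_s$. Hence $\Sigma X\simeq BG\vee\Sigma X'$ with $X'$ connected, and part 2 applies with $Z=BG$.
\end{proof}

Admissible monoids are closed under smash product. So Theorem \ref{thm:graded} also gives an integral equivalence $\ov A(Y)\simeq B(Y)$ for every finite product $Y$ of spaces $\Omega^{n-1}\Sigma^nX$ with $X$ connected. In particular this holds for every finite product of spheres of dimension at least two.

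\end{document}
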